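\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mm}{/\!/}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thmmain}}
\newtheorem*{localthm}{Theorem~\ref{thmlocal}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Classifying $\CA(1)$-Modules of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Adamyk proved that a bounded below, $Q_0$-local $\CA(1)$-module of finite type is stably a direct sum of seagull modules. We classify all $\CA(1)$-modules of finite type, assuming neither boundedness nor the vanishing of any Margolis homology. We also show that arbitrary $Q_0$-local modules correspond, up to stable equivalence, to graded $\FF_2[u]$-modules. It follows that finite type cannot be dropped from either decomposition theorem.

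As applications, we bound the $Q_0$-homology of an indecomposable module, prove Adamyk's conjecture on the higher differentials of the $h_0$-localized Davis--Mahowald spectral sequence, and extend her criterion for lifting to the Steenrod algebra.

\section{Introduction}

The subalgebra $\CA(1)$ of the mod $2$ Steenrod algebra $\CA$ is generated by $Sq^1$ and $Sq^2$, and its modules are the input to the Adams spectral sequence for connective real $K$-theory. The modules that arise from classifying spaces and Thom spectra are usually infinite, but they are of finite type, meaning finite in each degree. Their basic invariants are the Margolis homology groups of $Q_0=Sq^1$ and $Q_1=Sq^1Sq^2+Sq^2Sq^1$. A module is \emph{$Q_0$-local} if its $Q_1$-homology vanishes, and \emph{$Q_1$-local} if its $Q_0$-homology vanishes.

The classification results used in topology restrict these groups. Adams and Priddy \cite{AP} treat finite modules for which both are one-dimensional. Yu \cite{Yu} treats bounded below $Q_1$-local modules with one-dimensional $Q_1$-homology; see also Bruner \cite{Bruner}. Powell \cite{Powell} treats finite modules that are stably indecomposable over $E[Q_0,Q_1]$. Our starting point is Adamyk's theorem \cite[Theorem 2.7]{Adamyk}, which decomposes any bounded below, $Q_0$-local module of finite type into a free module and \emph{seagulls}. These are chains of copies of $\CA(1)\mm\CA(0)$ joined by $Sq^1$.

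Finite modules have also been studied in representation theory. The quotient of $\CA(1)$ by its top class is the smallest semidihedral algebra. Bondarenko and Drozd \cite{BoD} proved that the semidihedral algebras are tame, and Crawley-Boevey \cite{CB89} listed their finite-dimensional ungraded modules over fields with more than two elements. For finite modules our theorem is a graded form of his list over $\FF_2$, and we do not claim that case as new. In particular, the use of an idempotent to encode the relation $Sq^2Sq^2=Sq^1Sq^2Sq^1$, and the four coefficient algebras below, appear in his work.

Here we show that the passage to an idempotent works for every graded module, whatever its size. This leaves a matrix problem of the self-reproducing kind introduced by Nazarova and Roiter and solved over any field by Bondarenko \cite{Bo} and Deng \cite{Deng}. Burban and Drozd \cite[Appendix C]{BuD} treat infinite representations of such problems, and Crawley-Boevey \cite{CB18} treats infinite modules over string algebras. We solve the instance we need directly, using the idea of self-reproduction, so the proof does not depend on these papers.

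\subsection{Summary of Results}
A \emph{route} $X$ is a line or a cycle whose vertices carry degrees, subject to the rules in Definition~\ref{defroute}. The line may be infinite in one or both directions. Each route has a coefficient algebra $\Lambda_X$, which is one of
\[ \FF_2,\qquad \FF_2[e]/(e^2+e),\qquad \FF_2\langle e,f\rangle/(e^2+e,\ f^2+f),\qquad \FF_2[t^{\pm1}]. \]
To a finite $\Lambda_X$-module $E$ we attach an explicit $\CA(1)$-module $M(X,E)$. Our main result removes two of the three hypotheses of Adamyk's theorem.

\begin{mainthm}
Every $\CA(1)$-module $M$ of finite type is isomorphic to
\[ F\oplus\bigoplus_i M(X_i,E_i), \]
where $F$ is free, each $X_i$ is a route, and each $E_i$ is a finite indecomposable $\Lambda_{X_i}$-module. Every such $M(X,E)$ is indecomposable. The stable class of $M$ determines the pairs $(X_i,E_i)$, up to order and isomorphism of the $E_i$.
\end{mainthm}

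For $Q_0$-local modules we need no finiteness hypothesis at all.

\begin{localthm}
Let $|u|=-4$. The construction $V\mapsto\Upsilon(V)$ is a bijection from isomorphism classes of graded $\FF_2[u]$-modules to stable classes of $Q_0$-local $\CA(1)$-modules.
\end{localthm}

If seagulls are allowed to extend downward without end, it follows that a $Q_0$-local module which is of finite type or bounded above is stably a sum of seagulls (Corollary~\ref{corflock}). A bounded below one need not be a direct sum of modules of finite type at all (Example~\ref{expruefer}).

We give three applications. An indecomposable module of finite type has $Q_0$-homology of dimension at most two (Corollary~\ref{corQ0}). The higher differentials in the localized Davis--Mahowald spectral sequence are those predicted in \cite[Conjecture 3.11]{Adamyk} (Theorem~\ref{thmdiff}). Finally, Adamyk's lifting criterion for $Q_0$-local modules holds under any one of the conditions finite type, bounded below, or bounded above (Theorem~\ref{thmlift}).

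\subsection{Organization}
Section~\ref{secstable} fixes conventions and Section~\ref{secroutes} constructs the modules $M(X,E)$. The main theorem is proved in Sections~\ref{secskel}--\ref{secft}. Section~\ref{seclocal}, on $Q_0$-local modules, can be read directly after Section~\ref{secstable}. The applications are in Section~\ref{secapp}.

\section{The Classification Theorems}

\subsection{Reduced Modules and Stable Equivalence}\label{secstable}
Modules over $\CA(1)$ are $\ZZ$-graded left modules. Subspaces and maps of graded spaces are homogeneous. Put
\[ a=Sq^2,\qquad b=Sq^1,\qquad c=a^2,\qquad \theta=aba. \]
The defining relations of $\CA(1)$ are $b^2=0$ and $c=bab$. They imply
\begin{equation}\label{eqrel}
bc=cb=0,\qquad aQ_1=Q_1a=\theta,\qquad bQ_1=Q_1b=c.
\end{equation}
The top class is $ac=ca=b\theta=\theta b$, in degree $6$.

A module is \emph{reduced} if it has no nonzero free summand, or equivalently if the top class acts as zero. Every module is the sum of a free module and a reduced module, both unique up to isomorphism. Two modules are stably equivalent if and only if they become isomorphic after adding free modules. These facts need no boundedness; see \cite[Propositions 13.13 and 14.1]{Margolis} or \cite[Section 2]{Bruner}. Our task is therefore to classify reduced modules up to isomorphism.

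\subsection{The Route Modules}\label{secroutes}
We build modules from a simpler structure.

\begin{defn}\label{defskel}
A \emph{skeleton} is a graded vector space $N$ with operators $\bar a$ and $b$ of degrees $2$ and $1$ satisfying $\bar a^2=b^2=b\bar ab=0$, together with a degree-preserving idempotent $\epsilon$ on $H(N;\bar a)$. A \emph{lift} of $\epsilon$ is an idempotent $e$ on $N$ which satisfies $e\bar a=\bar ae=0$ and induces $\epsilon$.

Given a lift, let $\CM(N,e)$ be the sum of $N$ and four shifted copies of $eN$. Write the copies of $w\in eN$ as $w_0,w_1,w_3,w_4$, with $|w_i|=|w|-2+i$. Keep the action of $b$ on $N$, and set
\begin{gather*}
an=\bar an+(en)_4\quad (n\in N),\qquad aw_0=w,\qquad aw_1=w_3,\qquad aw_3=aw_4=0,\\
bw_0=w_1,\qquad bw_3=w_4,\qquad bw_1=bw_4=0.
\end{gather*}
\end{defn}

Lifts exist because $(N,\bar a)$ is the sum of its homology and an acyclic complex. Both $a^2$ and $bab$ send $w_0$ to $w_4$ and vanish on the other summands. Hence $\CM(N,e)$ is a reduced $\CA(1)$-module.

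\begin{defn}
A \emph{path} is a sequence of integers $x=(x_i)_{i\in\ZZ}$ with
\[ x_{i+1}-x_i\in\{0,\pm2\}\ \text{ for $i$ even},\qquad x_{i+1}-x_i\in\{0,\pm1\}\ \text{ for $i$ odd}. \]
Its \emph{degree} is $x_0$. Define involutions on paths by $(\alpha x)_i=x_{1-i}$ and $(\beta x)_i=x_{-1-i}$. Using the lexicographic order, call $x$
\begin{align*}
&\text{\emph{$\alpha$-low} if }(x_0,x_{-1},x_{-2},\dots)<(x_1,x_2,x_3,\dots),\\
&\text{\emph{$\beta$-low} if }(x_0,x_1,x_2,\dots)<(x_{-1},x_{-2},x_{-3},\dots).
\end{align*}
\end{defn}

Throughout, $\gamma$ stands for $\alpha$ or $\beta$. If $\gamma x\neq x$, then exactly one of $x$ and $\gamma x$ is $\gamma$-low, and we join them by a \emph{$\gamma$-edge}. If $\gamma x=x$, we say that there is a \emph{$\gamma$-end} at $x$. An orbit of $\langle\alpha,\beta\rangle$ is thus either a cycle with no ends or a line with at most two ends.

\begin{defn}\label{defroute}
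A \emph{route} is an orbit $X$ such that:
\begin{enumerate}
\item[(R1)] $X$ has finitely many paths in each degree;
\item[(R2)] if $x\in X$ and $x_{-1}=x_0$, then $\beta x=x$;
\item[(R3)] no $x\in X$ has $(x_{-1},x_0,x_1,x_2)$ of the form $(d-1,d,d+2,d+3)$.
\end{enumerate}
If $X$ is a line, $\Lambda_X$ is the algebra freely generated by one idempotent for each $\alpha$-end. If $X$ is a cycle, $\Lambda_X=\FF_2[t^{\pm1}]$, and we fix one oriented edge of $X$.
\end{defn}

The numbers $x_1,x_2,\dots$ are the degrees of $\alpha x,\beta\alpha x,\dots$, and $x_{-1},x_{-2},\dots$ are those of $\beta x,\alpha\beta x,\dots$. A route can therefore be specified by drawing its graph and labeling the vertices by degree.

\begin{defn}\label{deflocsys}
A \emph{local system} $L$ assigns a vector space $L_x$ to every path, with $\bigoplus_{x_0=d}L_x$ finite for each $d$. It has maps $\gamma_x:L_x\to L_{\gamma x}$ such that $\gamma_{\gamma x}\gamma_x=1$ if $\gamma x\ne x$, and $\gamma_x$ is idempotent if $\gamma x=x$.

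Put $N(L)=\bigoplus_xL_x$, with $L_x$ in degree $x_0$. Define an ungraded idempotent $e_\gamma$ on $N(L)$ by
\[ e_\gamma|_{L_x}=\begin{cases}\gamma_x&\text{if $x$ is $\gamma$-low or $\gamma x=x$,}\\ 1&\text{otherwise.}\end{cases} \]
Define $\bar a$, $b$ and $e$ on $L_x$ by the following rules, each operator being zero in all other cases:
\[ \bar a=\alpha_x\ \text{ if }x_1=x_0+2,\qquad b=\beta_x\ \text{ if }x_{-1}=x_0+1,\qquad e=e_\alpha\ \text{ if }x_1=x_0. \]
\end{defn}

Then $\bar a^2=b^2=e\bar a=\bar ae=0$, and
\begin{equation}\label{eqhom}
H(N(L);\bar a)=\bigoplus_{x_1=x_0}L_x,\qquad H(N(L);b)=\bigoplus_{x_{-1}=x_0}L_x.
\end{equation}
Moreover, $b\bar ab=0$ if and only if $L_x=0$ for every path excluded by (R3).

\begin{defn}\label{defMXE}
Let $X$ be a route and $E$ a finite $\Lambda_X$-module. Put $L_x=E$ for $x\in X$ and $L_x=0$ otherwise. Every edge acts by the identity, except that the chosen oriented edge of a cycle acts by $t$. Each $\alpha$-end acts by its idempotent, and each $\beta$-end by zero. Set
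\[ M(X,E)=\CM(N(L),e). \]
\end{defn}

The indecomposable choices of $E$ are classical. For a line with at most one $\alpha$-end, $E=\FF_2$, and the idempotent, if there is one, is $0$ or $1$. For a cycle, $E=\FF_2[t]/(p^n)$ with $p\neq t$ irreducible. For a line with two $\alpha$-ends, the kernels and images of the two idempotents form an instance of the four subspace problem, solved over any field in \cite{Brenner}.

\begin{exmp}
We list the degrees in order along the graph.
\begin{enumerate}
\item A single vertex has one end of each kind. The idempotent $0$ gives $\FF_2$, and $1$ gives the joker.
\item The line $0,2,3,5,4,6,7,9,\dots,4n+1$ has two $\beta$-ends and gives Adamyk's seagull $\Upsilon_n$.
\item The line $1,2,4,3,5,6,8,7,\dots$ has one $\alpha$-end. The idempotent $0$ gives $\widetilde H^*(\mathbb RP^\infty)$.
\item The cycle $0,2,3,1$, with $E=\FF_2$, gives $\CA(1)\mm E[Q_1]$.
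\item Start at a $\beta$-end in degree $0$, and take any infinite sequence of the blocks of steps $(+2,-1)$ and $(+2,+1,+2,-1)$. This gives uncountably many routes, and hence uncountably many bounded below indecomposable modules.
\end{enumerate}
\end{exmp}

\begin{thm}\label{thmmain}
Every $\CA(1)$-module $M$ of finite type is isomorphic to
\[ F\oplus\bigoplus_i M(X_i,E_i), \]
where $F$ is free, each $X_i$ is a route, and each $E_i$ is a finite indecomposable $\Lambda_{X_i}$-module. Every such $M(X,E)$ is indecomposable. The stable class of $M$ determines the pairs $(X_i,E_i)$, up to order and isomorphism of the $E_i$.
\end{thm}

We prove this by inverting the two constructions $\CM$ and $N(-)$ in turn.

\subsection{Reduction to Skeleta}\label{secskel}
This step needs no finiteness hypothesis.

\begin{prop}\label{propskel}
The isomorphism class of $\CM(N,e)$ does not depend on the lift $e$. The construction is a bijection from isomorphism classes of skeleta to isomorphism classes of reduced $\CA(1)$-modules.
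\end{prop}

Let $M$ be reduced, and put $C=cM$ and $K=\ker c$. Then $aC=bC=0$ and $aM+bM\subseteq K$, so $C\subseteq aK$. Choose a linear section $\sigma:C\to M$ of $c$ and a linear retraction $\pi:K\to C$. Define
\[ U_\sigma=b\sigma C+ab\sigma C+C,\qquad N_\pi=\{m\in K:\pi bam=\pi bm=\pi m=0\}. \]

\begin{lemma}\label{lemsplit}
For every $\sigma$ and $\pi$, the maps $b\sigma$ and $ab\sigma$ are injective, and
\[ M=\sigma C\oplus K,\qquad K=b\sigma C\oplus ab\sigma C\oplus C\oplus N_\pi. \]
\end{lemma}
\begin{proof}
The first equality holds because $c\sigma=1$. The map $(\pi ba,\pi b,\pi):K\to C^3$ has kernel $N_\pi$. For $z\in C$, it sends $b\sigma z$, $ab\sigma z$ and $z$ to $(z,0,*)$, $(0,z,*)$ and $(0,0,z)$. The other claims follow.
\end{proof}

By \eqref{eqrel}, $U_\sigma$ is a submodule, and $N_\pi$ is closed under $b$ and $\bar a:=a+\pi a$. The isomorphism $N_\pi\to K/U_\sigma$ carries $\bar a,b$ to $a,b$. Since $cK=0$, we have $\bar a^2=b\bar ab=0$. The idempotent comes from a space that involves no choices:
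\[ H_M:=a^{-1}(C)/aK=(\ker a)/aK\ \oplus\ aM/aK. \]
This decomposition holds because $a^{-1}(C)=\ker a+aM$ and $\ker a\cap aM=aK$. Let $\epsilon$ be the projection onto $aM/aK$. The map $a:H_M\to C$ kills the first summand and is an isomorphism on the second.

\begin{lemma}\label{lemwd}
Inclusion and projection induce isomorphisms
\[ H(N_\pi;\bar a)\to H_M\to H(K/U_\sigma;a). \]
With the idempotent $\epsilon$, the skeleton $N_\pi$ is independent of $\pi$ up to isomorphism.
\end{lemma}
\begin{proof}
We have $a^{-1}(C)\subseteq K$ and $C\subseteq aK$. Applying $a$ to the decomposition of $K$ gives
\[ a^{-1}(C)=\ker\bar a\oplus ab\sigma C\oplus C,\qquad aK=\im\bar a\oplus ab\sigma C\oplus C. \]
So the first map is an isomorphism. The composite is one as well, and hence so is the second map. The resulting skeleton $N_\pi$ depends only on $\pi$, and the skeleton $K/U_\sigma$ depends only on $\sigma$. They are isomorphic for every $\pi$ and $\sigma$.
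\end{proof}

\begin{proof}[Proof of Proposition~\ref{propskel}]
First let $M=\CM(N,e)$ and take $\sigma w_4=w_0$. Then $K/U_\sigma=N$. If $\bar an=0$, then $n+en\in\ker a$ and $en\in aM$. So the skeleton of $M$ is $N$, with its original idempotent.

It remains to show that $\CM(N,e)\cong M$ whenever $M$ is reduced, $N=N_\pi$, and $e$ is \emph{any} lift of $\epsilon$. Put $p=\pi a:N\to C$, so that $a=\bar a+p$ on $N$. The space $eN$ maps isomorphically onto $aM/aK$. Hence $eN\subseteq aM$, and $p:eN\to C$ is bijective. Since $a\epsilon=a$ on $H_M$, the map $p+pe$ vanishes on $\ker\bar a$. Thus $p+pe=\psi\bar a$ for some $\psi:N\to C$ of degree zero. Define
\[ j=1+\psi+ab\sigma\psi b+b\sigma\psi b\bar a:\ N\to K. \]
Using \eqref{eqrel} and the skeleton relations, we find
\[ bj=b+\psi b=jb,\qquad aj=\bar a+p+ab\sigma\psi b\bar a=j\bar a+pe. \]
For $w\in eN$ we have $jw=w+\psi w+ab\sigma\psi bw\in aM$. Choose a linear map $\tau:eN\to M$ with $a\tau w=jw$. Then $c\tau w=ajw=pw$. These identities show that
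\[ n\mapsto jn,\qquad w_0\mapsto\tau w,\qquad w_1\mapsto b\tau w,\qquad w_3\mapsto ab\tau w,\qquad w_4\mapsto pw \]
defines an $\CA(1)$-map $\CM(N,e)\to M$.

Since $j\equiv1$ modulo $U_\sigma$, the map $j$ is injective and $jN$ is a complement to $U_\sigma$ in $K$. Choose a retraction $\pi':K\to C$ vanishing on $jN$. From $bj=jb$ and $baj=jb\bar a$ we get $jN\subseteq N_{\pi'}$. Both are complements to $U_\sigma$, so they are equal. Lemma~\ref{lemsplit}, applied to $\pi'$ and the section $\tau\circ(p|_{eN})^{-1}$, now shows that our map is bijective.
\end{proof}

\subsection{Properties of Filtered Vector Spaces}\label{secfilt}
In this section vector spaces are finite. Filtrations are increasing, are indexed by $\ZZ$, and run from zero to the whole space.

If $H$ has two filtrations $F$ and $G$, each induces a filtration on the graded pieces of the other. The \emph{double subquotients} are
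\[ \gr^G_r\gr^F_qH=\frac{F_q\cap G_r}{F_{q-1}\cap G_r+F_q\cap G_{r-1}}=\gr^F_q\gr^G_rH. \]

\begin{lemma}\label{lemtwo}
Let $H$ and $H'$ each have two filtrations. Suppose that filtered maps $f_q:\gr_q^FH\to\gr_q^FH'$ and $g_r:\gr^G_rH\to\gr^G_rH'$ agree on all double subquotients. Then one map $H\to H'$, preserving both filtrations, induces all the $f_q$ and $g_r$.
\end{lemma}
\begin{proof}
Lifting each double subquotient into $F_q\cap G_r$ splits both filtrations at once. Do this for $H$ and $H'$. Then $f=\bigoplus f_q$, $g=\bigoplus g_r$ and their common diagonal part $h$ are maps $H\to H'$ preserving both filtrations. Take $f+g+h$.
\end{proof}

Now let $H$ have one filtration $F$ and an idempotent $e$, which need not preserve $F$. Call a decomposition $H=\bigoplus_{q,r}H_{q,r}$ \emph{standard} if
\[ F_q=\bigoplus_{q'\le q,\ r}H_{q',r},\qquad eH_{q,q}\subseteq H_{q,q},\qquad e:H_{q,r}\xrightarrow{\ \cong\ }H_{r,q}\ \text{ for }q<r. \]
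In particular $e$ is the identity on $H_{r,q}$ for $q<r$. Such a decomposition filters $\gr_qH$ by $G_r=\bigoplus_{s\le r}H_{q,s}$, and it gives maps
\begin{equation}\label{eqglue}
e:\gr^G_r\gr_qH\to\gr^G_q\gr_rH\qquad(q\le r).
\end{equation}
These are isomorphisms for $q<r$ and idempotents for $q=r$.

\begin{lemma}\label{lemidem}
Let $H$ and $H'$ each have a filtration and an idempotent.
\begin{enumerate}
\item[(i)] Standard decompositions exist.
\item[(ii)] The filtrations $G$ and the maps \eqref{eqglue} do not depend on the decomposition.
\item[(iii)] Any $G$-filtered maps $f_q:\gr_qH\to\gr_qH'$ that commute with \eqref{eqglue} are induced by a filtered map $H\to H'$ that commutes with $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We induct on dimension. It suffices to find a filtered projection, commuting with $e$, onto a nonzero subspace that has a standard decomposition. Let $q$ be least with $F_q\neq0$. If $eF_q\subseteq F_q$, project onto $F_q$ along an $e$-stable complement. Otherwise choose $v\in F_q$ with $ev\in F_r\setminus F_{r-1}$ for some $r>q$. Choose a functional $\lambda$ with $\lambda(F_{r-1})=0$ and $\lambda(ev)=1$. Then
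\[ h\mapsto\lambda(h)\,ev+\lambda(h+eh)\,v \]
is the required projection onto $\langle v,ev\rangle$.

(ii) Compute in any standard decomposition. For $r<q$, the subspace $G_r\subseteq\gr_qH$ is the image of $F_q\cap eF_r$. For $r\ge q$, it is the image of
\[ F_q\cap e^{-1}F_r=\bigoplus_{q'\le q,\ s\le r}H_{q',s}. \]
For $v$ in this last space, \eqref{eqglue} sends the class of $v$ to the class of $ev$. These descriptions involve only $F$ and $e$.

(iii) Choose standard decompositions. The $f_q$ are sums of blocks $\phi:H_{q,r}\to H'_{q,s}$ with $s\le r$. The blocks with $s=r$ together form a filtered map commuting with $e$. It therefore suffices to realize one block with $s<r$. If $q\ge r$, then $s<q$, so $\phi=e\psi$ for a unique $\psi:H_{q,r}\to H'_{s,q}$. Define $f$ on $H_{q,r}+H_{r,q}$ by
\[
\begin{array}{lll}
f(v)=\phi v,\quad f(ev)=e\phi v & (v\in H_{q,r}) & \text{if } q<r,\\[2pt]
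f(v)=\phi v+\psi(v+ev) & (v\in H_{q,q}) & \text{if } q=r,\\[2pt]
f(v)=\psi ev,\quad f(ev)=\phi ev & (v\in H_{r,q}) & \text{if } q>r,
\end{array}
\]
and let $f$ vanish on the other summands. In each case $fe=ef$. Every component of $f$ other than $\phi$ strictly lowers the filtration, so $f$ induces exactly $\phi$.
\end{proof}

\subsection{Classification of Modules of Finite Type}\label{secft}
We recover a local system from a skeleton by finding its paths one entry at a time. A \emph{segment} on an interval of $\ZZ$ is the restriction of a path to that interval. Note that $\alpha$ acts on segments on $[-n,n+1]$, and $\beta$ acts on segments on $[-n-1,n]$.

\begin{defn}
For $n\geq0$, an \emph{$n$-system} $V$ consists of the following data.
\begin{enumerate}
\item A finite vector space $V_x$ for each segment $x$ on $[-n,n]$.
\item A \emph{right} filtration of $V_x$, which jumps only at possible values of $x_{n+1}$, and a \emph{left} filtration, which jumps only at possible values of $x_{-n-1}$. If $y$ extends $x$ by one entry, $V_y$ denotes the corresponding graded piece.
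\item \emph{Gluing maps} $\alpha_y:V_y\to V_{\alpha y}$ for $y$ on $[-n,n+1]$, and $\beta_y:V_y\to V_{\beta y}$ for $y$ on $[-n-1,n]$. We require that $\gamma_{\gamma y}\gamma_y=1$ if $\gamma y\neq y$, and that $\gamma_y$ be idempotent if $\gamma y=y$.
\end{enumerate}
\end{defn}

A $0$-system amounts to a graded space $N$ of finite type with square-zero operators $\bar a$ and $b$ of degrees $2$ and $1$, and an idempotent on the homology of each. Indeed, the right filtration of $N_d$ is $\im\bar a\subseteq\ker\bar a\subseteq N_d$, with indices $d-2,d,d+2$. The gluing isomorphisms are $\bar a:N_d/\ker\bar a\to(\im\bar a)_{d+2}$ and their inverses. The left data describe $b$ in the same way.

We next refine an $n$-system $V$ to an $(n+1)$-system $RV$. For a segment $z=(q,x,q')$ on $[-n-1,n+1]$, let $(RV)_z$ be the double subquotient of $V_x$ with left index $q$ and right index $q'$. If $y$ is a segment on $[-n,n+1]$, the left filtration induces a filtration $F$ of $V_y$, and
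\[ \gr^F_qV_y=(RV)_{(q,y)}. \]
The right filtration of this space, and the gluing maps between the segments $(q,y,r)$ and $\alpha(q,y,r)=(r,\alpha y,q)$, are defined as follows.
\begin{itemize}
\item If $\alpha y\ne y$, identify $V_y$ with $V_{\alpha y}$ by $\alpha_y$. The filtration $F$ of $V_{\alpha y}$ becomes a second filtration of $V_y$, and it induces the right filtration of $\gr^F_qV_y$. The gluing map identifies the two descriptions of each double subquotient.
\item If $\alpha y=y$, apply Lemma~\ref{lemidem} to $(V_y,F,\alpha_y)$. The right filtration is $G$. The gluing maps are \eqref{eqglue} for $q\le r$, and the inverse maps for $q>r$.
\end{itemize}
The left filtrations and the $\beta$-gluing maps are defined by exchanging left and right. No choices are involved.

\begin{defn}
Let $I$ be a finite interval of degrees. An \emph{$I$-map} $V\to V'$ of $n$-systems is a family of linear bijections $V_x\to V'_x$, for $x_0\in I$, which preserve both filtrations. The induced maps must commute with $\alpha_y$ whenever $y_0,y_1\in I$, and with $\beta_y$ whenever $y_0,y_{-1}\in I$.
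\end{defn}

The interval $I$ does not shrink in the next lemma. This is what allows us to handle unbounded modules.

\begin{lemma}\label{lemwindow}
If there is an $I$-map $g:RV\to RV'$, then there is an $I$-map $V\to V'$.
\end{lemma}
\begin{proof}
For each $y$ on $[-n,n+1]$ with $y_0\in I$, we construct an $F$-filtered map $f_y:V_y\to V'_y$ inducing the maps $g_{(q,y)}$. If $y_1\notin I$, take any such map. If $y_1\in I$ and $\alpha y\ne y$, apply Lemma~\ref{lemtwo} to the maps $g_{(q,y)}$ and $g_{(r,\alpha y)}$. This gives $f_y$ and $f_{\alpha y}$ together, compatibly with $\alpha_y$. If $\alpha y=y$, Lemma~\ref{lemidem}(iii) gives a map $f_y$ commuting with $\alpha_y$. Do the same for segments on $[-n-1,n]$.

For each $x$ on $[-n,n]$ with $x_0\in I$, we now have filtered maps on the graded pieces of both filtrations of $V_x$. Both families induce $g$ on the double subquotients. By Lemma~\ref{lemtwo} they come from one map $f_x:V_x\to V'_x$. It is bijective because it is bijective on the double subquotients.
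\end{proof}

Let $V$ be a $0$-system, and fix $d$. The sum $\sum_{x_0=d}\dim(R^nV)_x$ is independent of $n$, and its number of nonzero terms is nondecreasing. That number is therefore eventually constant. From then on, each nonzero $(R^nV)_x$ of degree $d$ has only one nonzero double subquotient, namely itself.

For a path $x$, let $V^\infty_x$ be the eventual value of $(R^nV)_{x|[-n,n]}$. Refinement leaves a gluing map unchanged when the filtrations involved have a single jump. Also, $\gamma x=x$ if and only if $\gamma$ fixes all the corresponding segments of $x$. So the gluing maps stabilize and make $V^\infty$ a local system.

\begin{lemma}\label{lemdetect}
If $V$ and $W$ are $0$-systems with $V^\infty\cong W^\infty$, then $V\cong W$.
\end{lemma}
\begin{proof}
Let $I=[-m,m]$. For large $n$, both systems have stabilized in these degrees, and the given isomorphism is an $I$-map $R^nV\to R^nW$. Applying Lemma~\ref{lemwindow} $n$ times gives an $I$-map $V\to W$.

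The sets of $[-m,m]$-maps $V\to W$ thus form an inverse sequence of nonempty finite sets. Its limit is nonempty by K\"onig's lemma. An element of the limit is a graded bijection commuting with $\bar a$, $b$ and the two idempotents, so it is an isomorphism.
\end{proof}

For a local system $L$, let $TL$ be the $0$-system $(N(L),\bar a,b)$, with the idempotents $e_\alpha$ and $e_\beta$ on the homology groups \eqref{eqhom}.

\begin{prop}\label{propsys}
The construction $T$ is a bijection from isomorphism classes of local systems to isomorphism classes of $0$-systems.
\end{prop}
\begin{proof}
Define an $n$-system $T_nL$ as follows. To a segment it assigns the sum of the $L_x$ over all paths $x$ extending that segment, filtered by the values of $x_{n+1}$ and of $x_{-n-1}$. The gluing map $\gamma_y$ is the sum of the $\gamma_x$ if $\gamma y\ne y$, and is the restriction of $e_\gamma$ if $\gamma y=y$. Then $T_0L=TL$.

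We claim that $RT_nL=T_{n+1}L$. This is immediate at segments that are not fixed. Suppose $\alpha y=y$, and let $H_{q,r}$ be the sum of the $L_x$ for $x$ extending $(q,y,r)$. If $q<r$, all these paths are $\alpha$-low, so $e_\alpha$ is the isomorphism $\bigoplus\alpha_x:H_{q,r}\to H_{r,q}$. Also $e_\alpha$ preserves $H_{q,q}$. The decomposition is therefore standard, and it yields the filtrations and gluing maps of $T_{n+1}L$. The argument for $\beta$ is the same.

It follows that $(TL)^\infty\cong L$. Taking $L=V^\infty$ and using Lemma~\ref{lemdetect}, we also get $T(V^\infty)\cong V$ for every $0$-system $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We may assume that $M$ is reduced. The module $\CM(N,e)$ is of finite type exactly when $N$ is. By Proposition~\ref{propskel}, we must therefore classify skeleta of finite type. These are the $0$-systems in which $b\bar ab=0$ and the idempotent on $b$-homology is zero.

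By Proposition~\ref{propsys}, such a system is $TL$ for a local system $L$ that is unique up to isomorphism. The support of $L$ is a union of orbits satisfying (R1). The relation $b\bar ab=0$ is equivalent to (R3) for these orbits. By \eqref{eqhom}, $e_\beta$ vanishes on $b$-homology if and only if they satisfy (R2) and every $\beta$-end acts by zero.

Now $L$ is canonically the sum of its restrictions to routes. On a route $X$, use the edge maps to identify all the spaces $L_x$, omitting the chosen edge if $X$ is a cycle. What remains is an idempotent at each $\alpha$-end, or an automorphism at the omitted edge. This is an equivalence with the category of finite $\Lambda_X$-modules.

Hence $M\cong\bigoplus_XM(X,E_X)$, for finite modules $E_X$ that are determined by $M$ up to isomorphism. Since $\CM$ and $T$ preserve direct sums, all the assertions follow from the Krull--Schmidt theorem for the $E_X$.
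\end{proof}

\subsection{Classification of Arbitrary \texorpdfstring{$Q_0$}{Q0}-Local Modules}\label{seclocal}
We now drop the finite type hypothesis. Let $u$ have degree $-4$.

\begin{defn}
For a graded $\FF_2[u]$-module $V$, let
\[ \Upsilon(V)=V\oplus aV\oplus baV\oplus\theta V \]
be the sum of four copies of $V$, shifted by $0$, $2$, $3$ and $5$. The operators $a$ and $b$ act as the notation indicates, with $a(av)=a(\theta v)=b(bav)=b(\theta v)=0$ and
\[ bv=\theta(uv). \]
\end{defn}

Both $a^2$ and $bab$ act as zero, so this is a reduced module. It is $Q_0$-local because $Q_1v=bav$ and $Q_1(av)=\theta v$.

\begin{thm}\label{thmlocal}
The construction $V\mapsto\Upsilon(V)$ is a bijection from isomorphism classes of graded $\FF_2[u]$-modules to stable classes of $Q_0$-local $\CA(1)$-modules.
\end{thm}
\begin{proof}
Let $M$ be reduced and $Q_0$-local. Then $\ker Q_1=Q_1M$, and operations of degree at least $6$ act as zero. We use \eqref{eqrel} throughout.

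We first show that $cM=0$. Let $m\in M$. Since $Q_1abm=0$, we can write $abm=Q_1z$. Applying $b$ gives $cm=cz$, and applying $a$ gives $Q_1az=0$. So $az=Q_1y$ for some $y$, and
\[ Q_1bm=cm=a(az)=\theta y=Q_1ay. \]
Hence $ay+bm=Q_1y'$ for some $y'$. Applying $ab$ gives $\theta y=0$, so $cm=0$.

It follows that $Q_1bM=0$, so $bM\subseteq Q_1M$. It also follows that $a$ is a differential on $M/Q_1M$, and we claim it is exact. If $am=Q_1y$, then $bam=cy=0$. Writing $bm=Q_1z$, we get $Q_1m=abm=Q_1az$. Thus $m+az\in Q_1M$, which proves the claim.

Let $V$ be any complement to $aM+Q_1M$ in $M$. By the claim and the isomorphism $Q_1:M/Q_1M\to Q_1M$, the operators $a$, $Q_1$ and $\theta$ are injective on $V$, and
\[ M=V\oplus aV\oplus Q_1V\oplus\theta V. \]
Write $bv=Q_1\mu v+\theta\nu v$ with $\mu,\nu:V\to V$. Then
\[ b(v+a\mu v)=\theta\nu v+ab\mu v\in\theta M. \]
Replacing $V$ by the complement $(1+a\mu)V$, we may assume that $bV\subseteq\theta M=\theta V$. Then $abV=0$, so $Q_1=ba$ on $V$. Defining $u$ by $bv=\theta uv$ gives $M\cong\Upsilon(V)$.

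For uniqueness, note that $V=\Upsilon(V)/(\im a+\im b)$. An isomorphism $f:\Upsilon(V)\to\Upsilon(V')$ therefore induces an isomorphism $\bar f:V\to V'$. Comparing the $\theta V'$-components of $bfv=fbv$ gives $u\bar f=\bar fu$.
\end{proof}

Let $S$ be a nonempty set of consecutive members of a residue class modulo $4$. Let $V_S$ have a basis element $y_d$ in each degree $d\in S$, with $uy_d=y_{d-4}$ if $d-4\in S$ and $uy_d=0$ otherwise. We call $\Upsilon(V_S)$ a \emph{seagull}, and a direct sum of seagulls a \emph{flock}. Adamyk's seagulls, the suspensions of $\Upsilon_n$ for $n\le\infty$, are those for which $S$ is bounded below. There are two further kinds: $S$ may be infinite downward only, or in both directions.

\begin{cor}\label{corflock}
A $Q_0$-local module that is of finite type or bounded above is stably equivalent to a flock.
\end{cor}
\begin{proof}
Write the reduced part as $\Upsilon(V)$. Each residue class of $V$ modulo $4$ is a sequence of vector spaces and linear maps indexed by $\ZZ$. If the spaces are finite-dimensional, such a sequence is a direct sum of interval modules \cite{CB15}, which here are the $V_S$. If $V$ is bounded above, regrade each residue class so that $u$ has degree $1$. It is then bounded below, and a bounded below graded module over a polynomial ring in one variable over a field is a direct sum of cyclic modules \cite{Webb}. These again have the form $V_S$.
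\end{proof}

\begin{exmp}\label{expruefer}
We imitate Pr\"ufer's example of an abelian $p$-group with elements of infinite height. Let $V$ have generators $v_n$ of degree $4n$ for $n\ge0$, with relations $uv_0=0$ and $u^nv_n=v_0$. For $j\ge1$, the elements $u^{n-j}v_n$ with $n\ge j$ form a basis in degree $4j$. Hence $D=\bigcap_ku^kV$ is spanned by $v_0\ne0$, and $uD\ne D$. In any sum of modules $V_S$, however, $u$ maps this intersection onto itself.

So $\Upsilon(V)$ is bounded below, countable and $Q_0$-local, but it is not stably a flock. By Corollary~\ref{corflock}, it is not a direct sum of modules of finite type. Thus finite type is necessary both in Adamyk's theorem and in Theorem~\ref{thmmain}.
\end{exmp}

\section{Applications of the Classification Theorems}\label{secapp}

\subsection{Margolis Homology of Indecomposable Modules}
The $Q_0$-homology of a module can be read from the ends of its routes.

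\begin{cor}\label{corQ0}
An indecomposable $\CA(1)$-module of finite type has $Q_0$-homology of total dimension at most two. A module of finite type is $Q_1$-local if and only if none of its routes has a $\beta$-end.
\end{cor}
\begin{proof}
As a complex under $b$, the module $\CM(N,e)$ is the sum of $N$ and an acyclic complex. By \eqref{eqhom} and (R2), $H(M(X,E);Q_0)$ has one copy of $E$ for each $\beta$-end of $X$. A route has at most two ends. If one is a $\beta$-end, there is at most one $\alpha$-end, so an indecomposable $E$ is one-dimensional.
\end{proof}

\subsection{Computing the Higher Differentials}
Let $M$ be bounded below and of finite type. Let $M_*$ be its graded dual, regarded as a right module. By \cite[Theorem 3.5]{Adamyk}, the localized Davis--Mahowald spectral sequence for $h_0^{-1}\Ext_{\CA(1)}(M,\FF_2)$ has
\[ E_1=\FF_2[h_0^{\pm1},x_3^2]\otimes H(M_*;Q_0), \]
where $x_3^2$ has filtration $2$. The spectral sequence is natural in $M$. So is this identification, which comes from a change of rings and the K\"unneth isomorphism.

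Adamyk computed $d_2$ and conjectured the following description of all the differentials \cite[Conjecture 3.11]{Adamyk}. The last equation of her conjecture is to be read in homology, as it is here. The proof reduces to her computation for seagulls.

\begin{thm}\label{thmdiff}
Let $n\ge1$, $k\ge0$, $s\in\ZZ$ and $\xi,\eta\in H(M_*;Q_0)$. The equation
\[ d_{2n}\big(h_0^sx_3^{2k}\xi\big)=h_0^{s+1-2n}x_3^{2k+2n}\eta \]
holds, with both classes defined on $E_{2n}$, if and only if there are $m_0,\dots,m_{n-1}\in M_*$ with
\[ m_0b=0,\qquad [m_0]=\xi,\qquad m_{i-1}\theta=m_ib\quad(0<i<n),\qquad [m_{n-1}\theta]=\eta. \]
\end{thm}
\begin{proof}
Since $b\theta=\theta b$ and $\theta^2=0$, the operator $b+\lambda\theta$ is a differential on $M_*[\lambda]$. Filtering by powers of $\lambda$ gives a second natural spectral sequence, with first page $H(M_*;Q_0)[\lambda]$ and differentials $\delta_n$. The condition on the $m_i$ says exactly that $\delta_n\xi=\lambda^n\eta$.

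Each of the two conditions in the theorem thus defines a subspace of pairs $(\xi,\eta)$, naturally in $M$. Naturality for inclusions and projections shows that both subspaces respect direct sums. An isomorphism on $Q_0$-homology induced by a module map gives an isomorphism of each spectral sequence, so it identifies each subspace with its counterpart.

By the K\"unneth theorem, the map $\Upsilon_\infty\otimes M\to M$ induced by the nonzero map $\Upsilon_\infty\to\FF_2$ is an isomorphism on $Q_0$-homology, and its source is $Q_0$-local. The source is bounded below and of finite type. By Corollary~\ref{corflock}, we may therefore assume that $M=\Upsilon_\ell$ with $\ell\le\infty$.

If $\ell=\infty$, the $Q_0$-homology is one-dimensional, and both spectral sequences collapse for degree reasons. If $\ell$ is finite, it has a basis $\xi,\eta$ in degrees $4\ell+1$ and $0$. By \cite[Proposition 3.13]{Adamyk}, the only nonzero Davis--Mahowald differential is $d_{2\ell}$, which maps the $h_0$-tower on $x_3^{2k}\xi$ onto the tower on $x_3^{2k+2\ell}\eta$ for every $k$. In the second spectral sequence, $\delta_n$ lowers degree in $M_*$ by $4n+1$, so only $\delta_\ell$ can be nonzero. Taking $m_i$ dual to $\theta y_{4(\ell-1-i)}$ shows that $\delta_\ell\xi=\lambda^\ell\eta$. So the two conditions agree.
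\end{proof}

\subsection{Lifting \texorpdfstring{$Q_0$}{Q0}-Local Modules to \texorpdfstring{$\CA$}{A}-Modules}
A module \emph{lifts} if its $\CA(1)$-action extends to an action of $\CA$. For modules that are both bounded below and of finite type, the next result is \cite[Corollary 3.19(ii)]{Adamyk}.

\begin{thm}\label{thmlift}
Let $M$ be a $Q_0$-local module that is of finite type, or bounded below, or bounded above. Then $M$ lifts if and only if it is stably equivalent to a possibly empty flock of infinite seagulls.
\end{thm}
\begin{proof}
For $j\ge1$, the Adem relations give
\[ \theta\,Sq^{4j-4}=Sq^2Sq^{4j-1}=b\,Sq^{4j}+Sq^{4j}\,b. \]
Suppose that $M=F\oplus\Upsilon(V)$ lifts, where $F$ is free, and let $v\in\ker u$. Then $bv=0$, so $b\,Sq^{4j}v=\theta\,Sq^{4j-4}v$. Let $v_j$ be the $V$-component of $Sq^{4j}v$. Comparing $\theta V$-components gives
\begin{equation}\label{eqchain}
v_0=v,\qquad uv_j=v_{j-1}\quad(j\geq1).
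\end{equation}
Thus $V$ has no summand $V_S$ with $S$ finite. If $M$ is of finite type or bounded above, Corollary~\ref{corflock} finishes this direction.

Suppose instead that $M$ is bounded below. Choose a chain \eqref{eqchain} for each member of a homogeneous basis of $\ker u$. The chains define a map $\phi:W\to V$, where $W$ is a sum of modules $V_S$ with $S$ infinite and bounded below, and $\phi$ is an isomorphism on $\ker u$. Every element of $W$ is killed by a power of $u$, so $\phi$ is injective. We prove surjectivity by induction on degree. Given $v\in V$, induction and the equality $uW=W$ give $uv=\phi(uw)$ for some $w$. Then $v+\phi(w)\in\ker u\subseteq\im\phi$.

For the converse, $\CA(1)$ itself lifts \cite{DM}, so it suffices to lift each kind of infinite seagull. The $\CA$-module $\FF_2[\zeta^{\pm1}]$, with $Sq^i\zeta^n=\binom ni\zeta^{n+i}$, restricts to the two-sided seagull generated by the $\zeta^{4j-1}$. Its subquotient with basis $\{\zeta^n:n\ge-1,\ n\ne0\}$ is an $\CA$-module that restricts to $\Sigma^{-1}\Upsilon_\infty$. The dual of this subquotient is an $\CA$-module through the antipode. Over $\CA(1)$ it is reduced, indecomposable, $Q_0$-local, infinite and bounded above. By Corollary~\ref{corflock}, it is a seagull of the remaining kind.
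\end{proof}

\end{document}
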